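\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{remark*}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\numberwithin{equation}{section}

\title{Unconditional bounds for extremal primes of elliptic curves and abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over $\Q$. A prime $p$ of good reduction is \emph{extremal} for $A$ if the trace of Frobenius attains the Hasse--Weil--Serre bound, that is, if $a_p(A)=\pm g[2\sqrt p]$. We prove that an abelian surface of geometric Picard number one has $O(x^{5/12})$ extremal primes up to $x$. This bound is unconditional, and it is smaller than the square-root error term supplied by the Generalized Riemann Hypothesis. We also obtain $O(x^{1/2})$ for surfaces of Picard number two, such as products of two geometrically non-isogenous elliptic curves, and $O(x^{3/4})$ for a single elliptic curve without complex multiplication. The proofs use no $L$-functions. At an extremal prime the N\'eron--Severi lattice of a surface has small discriminant, so the reduction lies on a Humbert surface of small invariant, and we bound the height of the equation of that Humbert surface.
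\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$, and write $\#E(\F_p)=p+1-a_p(E)$ at each prime $p$ of good reduction. By Hasse's theorem $|a_p(E)|\le[2\sqrt p]$, where $[y]$ is the integer part of $y$, and $p$ is called extremal when equality holds. James {\it et al.} \cite{JTT} and James and Pollack \cite{JP} predicted that
\begin{equation}\label{conj}
\#\{p\le x: a_p(E)=[2\sqrt p]\}\sim
\begin{cases}
\dfrac{8}{3\pi}\,\dfrac{x^{1/4}}{\log x}&\text{if $E$ is non-CM},\\[3mm]
\dfrac{2}{3\pi}\,\dfrac{x^{3/4}}{\log x}&\text{if $E$ is CM}.
\end{cases}
\end{equation}
The second line is proved in \cite{JP}. The first is known only on average over $E$ \cite{GJ}.

Upper bounds for a fixed non-CM curve have come from the Sato--Tate distribution. David, Gafni, Malik, Prabhu and Turnage-Butterbaugh \cite{DGMPT} showed that there are $O_E(x^{1/2})$ extremal primes up to $x$, assuming the Generalized Riemann Hypothesis (GRH) for all symmetric power $L$-functions of $E$. Without GRH, Gafni, Thorner and Wong \cite{GTW} used the automorphy theorem of Newton and Thorne \cite{NT} to obtain
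\begin{equation}\label{GTWbound}
O_E\left(\frac{x(\log\log x)^2}{(\log x)^2}\right).
\end{equation}
The zero-free half-planes found recently \cite{OAI,Liu} concern Hecke $L$-functions, and do not apply to these symmetric powers.

The question makes sense in any dimension. If $A/\Q$ is an abelian variety of dimension $g$ with good reduction at $p$, the characteristic polynomial of Frobenius is
\[
P_p(T)=\prod_{i=1}^g(T^2-\beta_iT+p),\qquad -2\sqrt p\le\beta_i\le2\sqrt p,
\]
where $\prod_i(T-\beta_i)\in\Z[T]$. Put $a_p(A)=\beta_1+\dots+\beta_g$. Serre \cite{Serre} proved that $|a_p(A)|\le g[2\sqrt p]$, and we define
\[
\pi_A^{\mathrm{ext}}(x)=\#\{p\le x:\ p\text{ is good for }A,\ |a_p(A)|=g[2\sqrt p]\}.
\]
When $A$ is the Jacobian of a curve, this counts the primes at which the curve attains the upper or lower Hasse--Weil--Serre bound. For absolutely simple abelian surfaces, Wang \cite[Corollary 4]{Wang1} bounded the number of extremal primes by the number of primes of split reduction. Under GRH for Dedekind zeta functions, this gives the exponents $41/42$, $11/12$ and $2/3$ for surfaces with trivial endomorphism ring, real multiplication and complex multiplication respectively.

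In all of these arguments a power saving depends on a hypothesis about zeros of $L$-functions, and even under GRH the explicit formula leaves an error of size about $x^{1/2}$. We show that extremal primes can be counted without any such hypothesis, and that for a generic abelian surface the count falls below $x^{1/2}$. Let $\rho(A)$ be the rank of the N\'eron--Severi group of $A$ over $\overline\Q$.

\begin{thm}\label{main}
Let $A$ be an abelian variety over $\Q$. For $x\ge2$ we have, unconditionally,
\[
\pi_A^{\mathrm{ext}}(x)\ll_A
\begin{cases}
x^{5/12}&\text{if $A$ is a surface with $\rho(A)=1$},\\
x^{1/2}&\text{if $A$ is a surface with $\rho(A)=2$},\\
x^{3/4}&\text{if $A$ is a non-CM elliptic curve}.
\end{cases}
\]
\end{thm}

The first case consists of the surfaces with geometric endomorphism ring $\Z$. The second contains the absolutely simple surfaces with real or complex multiplication and commutative endomorphism ring, as well as the products of two elliptic curves that are not isogenous over $\overline\Q$. The third case replaces the logarithmic saving in \eqref{GTWbound} by a power of $x$. For a single elliptic curve, however, we do not reach the conditional exponent $1/2$ of \cite{DGMPT}, and we prove no lower bound towards \eqref{conj}. We do not expect any of the three exponents to be sharp.

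Theorem \ref{main} follows from a statement in which the size of $p$ plays no role. Let $\cS_A(Y)$ be the set of all good primes $p$ for which
\[
P_p(T)=(T^2-aT+p)^g\quad\text{with }a\in\Z,\quad p\nmid a,\quad 4p-a^2\le Y.
\]

\begin{thm}\label{disc}
In the three cases of Theorem \ref{main}, let $\gamma=5/6$, $1$ and $3/2$ respectively. For $Y\ge2$ the set $\cS_A(Y)$ is finite, and
\[
\sum_{p\in\cS_A(Y)}\log p\ll_A Y^\gamma\log Y,\qquad \#\cS_A(Y)\ll_A Y^\gamma.
\]
\end{thm}

For example, taking $Y=4x$ shows that a surface with $\rho(A)=1$ is isogenous over $\F_p$ to the square of an ordinary elliptic curve for only $O_A(x^{5/6})$ primes $p\le x$. For these surfaces we can also count the primes that come within a given distance of the Weil bound.

\begin{thm}\label{near}
Let $A/\Q$ be an abelian surface with $\rho(A)=1$, and let $H\ge1$. Then
\[
\#\{p\le x: |a_p(A)|\ge4\sqrt p-H\}\ll_A H^{5/6}x^{5/12}+H^5.
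\]
Among all primes with $|a_p(A)|\ge4\sqrt p-H$, only $O_A(H^5)$ have $\beta_1\ne\beta_2$. In particular, for each odd $d$ the equation $|a_p(A)|=2[2\sqrt p]-d$ holds for finitely many $p$.
\end{thm}

Our starting point is the argument of Elkies and Murty \cite{Elkies}, who counted supersingular primes by showing, with a theorem of Kaneko \cite{Kaneko}, that they divide values of class polynomials of small discriminant. Class polynomials have been applied to ordinary primes by Schoof \cite{Schoof} and by Wang \cite{Wang2}. The elliptic curve case of Theorem \ref{disc} is a direct adaptation of this argument. For surfaces we use Humbert surfaces in place of class polynomials. The gain comes from the geometry of numbers: the small discriminant belongs to a lattice of rank three, which must therefore contain a much shorter vector. The lattice is Kani's refined Humbert invariant \cite{Kani}. Intersections with such divisors were used in \cite{Charles,SSTT} for the opposite purpose of producing infinitely many exceptional primes. The connection between nearly extremal traces and real multiplication of small discriminant, which enters Theorem \ref{near}, appears in work of Kohel and Shieh \cite{KS}.

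\section{Explicit bounds for the equations of Humbert surfaces}\label{sec2}

In this section we bound the degree and the coefficients of the equation of a Humbert surface. We begin with the classical facts that we need, for which we refer to \cite{BW,Kani}.

Let $(X,\theta)$ be a principally polarized abelian surface over $\C$. The lattice $\Lambda(X)=\NS(X)/\Z\theta$ carries the positive definite, integer valued quadratic form
\[
q(L)=(L\cdot\theta)^2-2(L\cdot L).
\]
The polarization identifies $\NS(X)$ with the group of endomorphisms fixed by the Rosati involution, which we call symmetric. A symmetric endomorphism has characteristic polynomial $(T-\lambda_1)^2(T-\lambda_2)^2$ on $H_1(X,\Z)$, and the value of $q$ on its class is $(\lambda_1-\lambda_2)^2$. The determinant of a lattice will mean the Gram determinant of the bilinear form with $\langle v,v\rangle=q(v)$.

If $X$ has period matrix $Z=\left(\begin{smallmatrix}z_1&z_2\\z_2&z_3\end{smallmatrix}\right)$, then $\Lambda(X)$ is isometric to the lattice of $(a,b,c,d,e)\in\Z^5$ satisfying
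\begin{equation}\label{singular}
az_1+bz_2+cz_3+d(z_2^2-z_1z_3)+e=0,
\end{equation}
with the form $b^2-4ac-4de$. Throughout, $\Delta$ denotes a positive integer congruent to $0$ or $1$ modulo $4$. The Humbert surface $\cH_\Delta$ is the set of points $X$ of the moduli space $\cA_2(\C)$ such that $\Lambda(X)$ contains a primitive vector $v$ with $q(v)=\Delta$. It is a closed irreducible algebraic surface.

By Igusa \cite{Igusa}, the ring $R$ of Siegel modular forms of even weight for $\Sp_4(\Z)$ is a polynomial ring $\C[f_4,f_6,f_{10},f_{12}]$, where $f_w$ has weight $w$. We may take the $f_w$ to have integral Fourier coefficients. The space $\cA_2(\C)$ is an open subset of $\operatorname{Proj}R$. We write $R_k$ for the part of $R$ of weight $k$.

By the $q$-expansion principle \cite[Chapter V]{FC}, each $f_w$ is an algebraic modular form over $\Z$. That is, it assigns a value $f_w(X,\omega)\in\cO$ to each principally polarized abelian surface $X$ over a ring $\cO$ equipped with a basis $\omega$ of its invariant $2$-forms, compatibly with base change.

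Since $R$ is a unique factorization domain, $\cH_\Delta$ is the zero set in $\cA_2(\C)$ of an irreducible homogeneous element $F_\Delta\in R$, unique up to a scalar. The condition defining $\cH_\Delta$ is preserved by every automorphism of $\C$. We may therefore normalize $F_\Delta$ so that, as a polynomial in $f_4,f_6,f_{10},f_{12}$, it has coprime integer coefficients. Let $k_\Delta$ be its weight. For an integer polynomial $G\ne0$, let $h(G)$ be the logarithm of the largest absolute value of its coefficients.

\begin{lemma}\label{weight}
We have $k_\Delta\ll\Delta^{3/2}$.
\end{lemma}

\begin{proof}
By van der Geer \cite[\S8]{vdG}, there is a nonzero Siegel modular form of weight $-60H(2,\Delta)$, possibly with a quadratic character, whose divisor contains $\cH_\Delta$. Here $H(2,\Delta)$ is Cohen's function \cite{Cohen}: if $\Delta=df^2$ with $d$ equal to $1$ or to a fundamental discriminant, then
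\[
H(2,\Delta)=L(-1,\chi_d)\sum_{r\mid f}\mu(r)\chi_d(r)\,r\,\sigma_3(f/r).
\]
The functional equation gives $L(-1,\chi_d)\ll d^{3/2}$, and the sum is $\ll f^3\sum_r r^{-2}$. Hence $H(2,\Delta)\ll\Delta^{3/2}$. The square of van der Geer's form lies in $R$ and is divisible by $F_\Delta$.
\end{proof}

The following estimate is the main input to the proof of Theorem \ref{disc}.

\begin{prop}\label{height}
We have $h(F_\Delta)\ll\Delta^{3/2}\log(2\Delta)$, with an absolute implied constant.
\end{prop}

\begin{proof}
Put $k=61k_\Delta$, and let $I\subset R_k$ be the subspace of multiples of $F_\Delta$. We will describe $I$ by linear equations with small integer coefficients, and then apply Siegel's lemma. The equations come from restricting to modular curves, a technique of Poor and Yuen \cite{PY}.

Write $\Delta=4\kappa+\varepsilon$ with $\varepsilon\in\{0,1\}$. For each integer $u\ge2$, set
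\[
u'=\kappa u+\varepsilon,\qquad S_u=\begin{pmatrix}u&1\\1&u'\end{pmatrix},\qquad N_u=\det S_u=uu'-1.
\]
The matrix $S_u$ is positive definite, and $N_u$ is strictly increasing in $u$. For $\tau$ in the upper half-plane, the period matrix $\tau S_u$ satisfies $\kappa z_1+\varepsilon z_2-z_3=0$. This is a primitive relation of the form \eqref{singular} with invariant $\Delta$, so $\tau S_u$ defines a point of $\cH_\Delta$.

If $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(N_u)$, then
\[
\begin{pmatrix}a\mathbf{1}_2&bS_u\\cS_u^{-1}&d\mathbf{1}_2\end{pmatrix}
\]
belongs to $\Sp_4(\Z)$. It sends $\tau S_u$ to $\frac{a\tau+b}{c\tau+d}S_u$, with factor of automorphy $(c\tau+d)^2$. Thus $f_w(\tau S_u)$ transforms with weight $2w$ under $\Gamma_0(N_u)$.

We next bound its Fourier coefficients. We have $f_w(Z)=\sum_T a_w(T)e^{2\pi i\tr(TZ)}$, where $T$ runs over positive semidefinite half-integral matrices and the integers $a_w(T)$ are bounded by a polynomial in $\tr T$. The least eigenvalue of $S_u$ is at least $N_u/\tr S_u\ge1/\tr S_u$. Hence $\tr(TS_u)=m$ implies $\tr T\le m\tr S_u$. It follows that the coefficient of $e^{2\pi im\tau}$ in $f_w(\tau S_u)$ is an integer of absolute value at most
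\begin{equation}\label{coef}
(2+m\tr S_u)^{C},
\end{equation}
where $C$ is absolute. This polynomial growth implies holomorphy at all the cusps, so $f_w(\tau S_u)$ is a modular form for $\Gamma_0(N_u)$.

The map $\tau\mapsto\tau S_u$ therefore induces a morphism $Y_0(N_u)\to\cH_\Delta$, which is nonconstant because its fibres are countable. Let $C_u$ be the closure of its image in $\operatorname{Proj}R$. We claim that the irreducible curves $C_u$ are distinct. For transcendental $\tau$, equation \eqref{singular} holds at $Z=\tau S_u$ exactly when $d=e=0$ and $b=-au-cu'$. The corresponding lattice is $\Z^2$ with the form $(au+cu')^2-4ac$, and its determinant is
\[
(uu')^2-(uu'-2)^2=4N_u.
\]
All but countably many points of $C_u$ arise from transcendental $\tau$. So $C_u$ determines $N_u$, and the claim follows.

Now let $U=kk_\Delta+2$, and suppose that $G\in R_k$ vanishes on $C_u$ for $2\le u\le U$. If $F_\Delta$ did not divide $G$, then the subset $\{F_\Delta=G=0\}$ of $\operatorname{Spec}R=\C^4$ would have dimension two. By B\'ezout's theorem it would have at most $kk_\Delta$ irreducible components. But it contains the cones over the $C_u$, which are $kk_\Delta+1$ distinct irreducible surfaces. Hence $G\in I$. Conversely, every element of $I$ vanishes on every $C_u$.

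For $G\in R_k$, let $c_{u,m}(G)$ be the $m$-th Fourier coefficient of $G(\tau S_u)$. This is a modular form of weight $2k$ for a subgroup of index at most $N_u^2$ in $\mathrm{SL}_2(\Z)$. By the valence formula it vanishes identically if $c_{u,m}(G)=0$ for all $m\le kN_u^2$. We have shown that
\begin{equation}\label{system}
I=\{G\in R_k:\ c_{u,m}(G)=0\text{ for }2\le u\le U,\ 0\le m\le kN_u^2\}.
\end{equation}

We write these equations in the basis of monomials in the $f_w$. By Lemma \ref{weight}, all the numbers $m$ and $\tr S_u$ occurring in \eqref{system} are at most $(2\Delta)^{O(1)}$. A monomial of weight $k$ has at most $k/4$ factors. By \eqref{coef}, the value of $c_{u,m}$ on it is an integer of absolute value at most
\[
\left((m+1)(2+m\tr S_u)^C\right)^{k/4}.
\]
So the coefficients of the system \eqref{system} are integers bounded by some $B\ge1$ with $\log B\ll k\log(2\Delta)$.

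Let $M=\dim R_k\le(k+1)^3$. Counting monomials in the four forms $f_4^{15},f_6^{10},f_{10}^6,f_{12}^5$ of weight $60$ gives
\[
\dim I=\dim R_{60k_\Delta}\ge\binom{k_\Delta+3}{3}\gg M.
\]
Choose $r=M-\dim I$ equations from \eqref{system} that define $I$. Siegel's lemma \cite[Lemma 2.9.1]{BG} gives a nonzero $G\in I$ with integer coefficients and
\[
h(G)\le\frac{r}{M-r}\log(MB)\ll k\log(2\Delta).
\]
By Gauss's lemma, $G=F_\Delta G'$ with $G'$ integral. Gelfond's inequality \cite[Lemma 1.6.11]{BG} gives $h(F_\Delta)+h(G')\le h(G)+O(k)$, and $h(G')\ge0$. The Proposition now follows from Lemma \ref{weight}.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{disc} and \ref{near}}

We first show that a complex multiplication of small norm makes $\Lambda(X)$ a lattice of rank three and small determinant. This can also be deduced from the classification of Shioda and Mitani \cite{SM}, but a direct proof is short.

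\begin{lemma}\label{lattice}
Let $(X,\theta)$ be a principally polarized complex abelian surface. Suppose that an endomorphism $\delta$ acts on the Lie algebra of $X$ as a scalar $s$, with $s^2=-D<0$. Then $\Lambda(X)$ has rank $3$ and determinant at most $16D$.
\end{lemma}

\begin{proof}
Define an endomorphism $\nu$ of $H^2(X,\Z)=\bigwedge^2H^1(X,\Z)$ by
\[
\nu(\xi\wedge\eta)=\delta^*\xi\wedge\eta+\xi\wedge\delta^*\eta.
\]
It acts on $H^{2,0}$, $H^{1,1}$ and $H^{0,2}$ as $2s$, $0$ and $-2s$ respectively. Thus $H^{1,1}$ is defined over $\Q$, and $\NS(X)=\ker\nu$ has rank $4$. Let $\mathcal T$ be its orthogonal complement in $H^2(X,\Z)$. Then $\mathcal T\otimes\C=H^{2,0}\oplus H^{0,2}$, and $\nu$ has determinant $4D$ on this space.

The intersection form on $H^2(X,\Z)$ is unimodular. Therefore the orthogonal projection of $H^2(X,\Z)$ to $\mathcal T\otimes\Q$ is the dual lattice $\mathcal T^*$, and the discriminant of the intersection form on $\NS(X)$ has absolute value $[\mathcal T^*:\mathcal T]$. Since $\nu$ factors through this projection and preserves $H^2(X,\Z)$, we have $\nu\mathcal T^*\subset\mathcal T$. Hence
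\[
[\mathcal T^*:\mathcal T]\le[\mathcal T^*:\nu\mathcal T^*]=4D.
\]
Finally, $(\theta\cdot\theta)=2$, and $q(L)$ is $-2$ times the self-intersection of the component of $L$ orthogonal to $\theta$. So
\[
\det\Lambda(X)=2^3\cdot\tfrac12[\mathcal T^*:\mathcal T]\le16D.\qedhere
\]
\end{proof}

Now fix an abelian surface $A/\Q$ and a polarization $\lambda$ defined over $\Q$. From here on, implied constants may depend on $A$. By \cite[\S23]{Mumford} there are a number field $K\subset\C$, a principally polarized surface $(X,\theta)$ over $K$, and an isogeny $\varphi:A_K\to X$ with $\varphi^*\theta=\lambda$. We enlarge $K$ so that all endomorphisms of $X$ are defined over it. The lattice $\Lambda(X)$ has rank $\rho(A)-1$. Let $n=\deg\varphi$, and let $\varphi':X\to A_K$ be the isogeny with $\varphi'\varphi=n$.

Choose an invariant $2$-form $\omega\ne0$ on $X$, scaled so that the four numbers $f_w(X,\omega)$ lie in $\cO_K$. Then choose an integer $N\ge1$ such that $A$ has good reduction away from $N$, and $X$ extends to a principally polarized abelian scheme over $\cO_K[1/N]$ on which $\omega$ is a basis of the invariant $2$-forms.

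We use the canonical lift of Serre and Tate \cite[Chapter V, \S3]{Messing}. An ordinary abelian variety over $\overline\F_p$ has a canonical lift to an abelian scheme over the ring of Witt vectors $W=W(\overline\F_p)$. Every homomorphism and every polarization lifts uniquely to the canonical lifts. For each $p\nmid N$ at which $A$ is ordinary, fix a prime $\mathfrak p\mid p$ of $K$, an embedding of its residue field in $\overline\F_p$, and an embedding $W\subset\C$. Let $X_p$ be the canonical lift of the reduction of $(X,\theta)$ at $\mathfrak p$. We also regard $X_p$ as a complex abelian surface. For an endomorphism $\alpha$ of the reduction of $A$, let $\alpha^\sharp$ be the lift of $\varphi\alpha\varphi'$ to $X_p$.

\begin{prop}\label{count}
Suppose that $X\notin\cH_\Delta$. Then
\[
\sum_{p:\ X_p\in\cH_\Delta}\log p\ll\Delta^{3/2}\log(2\Delta),
\]
where the sum is over primes $p\nmid N$ of ordinary reduction.
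\end{prop}

\begin{proof}
The number $\xi=F_\Delta(X,\omega)$ is a nonzero element of $\cO_K$. By Lemma \ref{weight} and Proposition \ref{height},
\[
\log|N_{K/\Q}(\xi)|\ll k_\Delta+h(F_\Delta)\ll\Delta^{3/2}\log(2\Delta).
\]
Suppose that $X_p\in\cH_\Delta$. Let $\omega_p$ be an invariant $2$-form on $X_p$ over $W$ with the same reduction as $\omega$. Then $F_\Delta(X_p,\omega_p)=0$. The pairs $(X,\omega)$ and $(X_p,\omega_p)$ have the same reduction over $\overline\F_p$, and $F_\Delta$ is a modular form over $\Z$. Therefore $\mathfrak p\mid\xi$, and so $p$ divides $N_{K/\Q}(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
The second estimate follows from the first, because there are at most $Y^{1/2}$ primes with $\log p\le\frac12\log Y$. The first estimate for elliptic curves is proved in Appendix \ref{appendix}, so let $A$ be a surface.

Let $p\in\cS_A(Y)$ with $p\nmid N$. Since $p\nmid a$, the reduction of $A$ is ordinary. Its Frobenius endomorphism $\pi$ is semisimple, so $\pi^2-a\pi+p=0$. Over $\Z_p$ we have $T^2-aT+p=(T-r)(T-r')$, where $p\mid r$ and $r'$ is a unit. The lift of $\pi$ acts on the Lie algebra of the canonical lift by a matrix $\Pi$ over $W$. We have $\Pi\equiv0\pmod p$, since Frobenius has zero differential. Thus $\Pi-r'$ is invertible, and $\Pi$ is the scalar $r$.

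It follows that $(2\pi-a)^\sharp$ acts on the Lie algebra of $X_p$ as the scalar $n(2r-a)$, whose square is $-n^2(4p-a^2)$. By Lemma \ref{lattice}, the lattice $\Lambda(X_p)$ has rank $3$ and
\begin{equation}\label{detbound}
\det\Lambda(X_p)\le16n^2Y.
\end{equation}

Suppose first that $\rho(A)=1$. Then $X$ lies on no Humbert surface. By \eqref{detbound} and Minkowski's theorem, a shortest nonzero vector $v\in\Lambda(X_p)$ has $q(v)\le c_1Y^{1/3}$, with $c_1$ depending only on $n$. Such a vector is primitive, so $X_p\in\cH_{q(v)}$. Proposition \ref{count} gives
\[
\sum_{\substack{p\in\cS_A(Y)\\p\nmid N}}\log p\ll\sum_{\Delta\le c_1Y^{1/3}}\Delta^{3/2}\log(2\Delta)\ll Y^{5/6}\log Y.
\]

Suppose next that $\rho(A)=2$. Then $\Lambda(X)=\Z v_0$, and the only Humbert surface containing $X$ is $\cH_{\Delta_0}$, where $\Delta_0=q(v_0)$. A symmetric endomorphism representing $v_0$ can be reduced modulo $\mathfrak p$ and lifted to $X_p$. The lift is symmetric and has the same characteristic polynomial. Hence $\Lambda(X_p)$ contains a primitive vector $w$ with $1\le q(w)\le\Delta_0$.

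The projection of $\Lambda(X_p)$ orthogonal to $w$ is a lattice of rank $2$, with determinant $\det\Lambda(X_p)/q(w)\le16n^2Y$. A shortest nonzero vector $\bar v$ of this lattice is primitive in it, and $q(\bar v)\ll Y^{1/2}$. Choose $s\in[0,1)$ with $\bar v+sw\in\Lambda(X_p)$. The vectors
\[
v_t=\bar v+(s+t)w,\qquad t=0,1,\dots,[Y^{1/4}],
\]
are primitive in $\Lambda(X_p)$, because their projections are primitive. Their values
\[
q(v_t)=q(\bar v)+(s+t)^2q(w)
\]
are distinct and at most $c_2Y^{1/2}$, with $c_2$ depending only on $n$ and $\Delta_0$. So $X_p$ lies on at least $[Y^{1/4}]$ of the surfaces $\cH_\Delta$ with $\Delta\le c_2Y^{1/2}$ and $\Delta\ne\Delta_0$. Summing Proposition \ref{count} over these $\Delta$, we find
\[
[Y^{1/4}]\sum_{\substack{p\in\cS_A(Y)\\p\nmid N}}\log p\ll\sum_{\Delta\le c_2Y^{1/2}}\Delta^{3/2}\log(2\Delta)\ll Y^{5/4}\log Y.
\]
In both cases the primes dividing $N$ contribute $O(1)$, and the Theorem follows.
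\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $5\le p\le x$, put $m=[2\sqrt p]$, and suppose that $a_p(A)=\pm gm$. We recall Serre's argument \cite{Serre}. The $g$ numbers $m+1\mp\beta_i$ are positive, their mean is $1$, and their product is a positive integer. By the inequality of arithmetic and geometric means they all equal $1$. Thus $P_p(T)=(T^2\mp mT+p)^g$. Moreover $0<m<p$, and
\[
4p-m^2=(2\sqrt p-m)(2\sqrt p+m)<4\sqrt x.
\]
So $p\in\cS_A(4\sqrt x)$, and Theorem \ref{disc} gives $\pi_A^{\mathrm{ext}}(x)\ll x^{\gamma/2}$.
\end{proof}

\begin{remark*}
The proof shows that an extremal prime for an abelian variety is extremal for each of its isogeny factors over $\Q$. The bounds of Theorem \ref{main} therefore hold in any dimension whenever there is a factor of the stated type.
\end{remark*}

\begin{proof}[Proof of Theorem \ref{near}]
We may discard the $O(H^2)$ primes with $p\le16H^2$ or $p\mid N$. Let $p$ be any other prime with $|a_p(A)|\ge4\sqrt p-H$. Then $\beta_1$ and $\beta_2$ have the same sign, and
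\[
\tfrac74\sqrt p\le2\sqrt p-H\le|\beta_i|\le2\sqrt p.
\]
They cannot both have absolute value $2\sqrt p$, as their sum is an integer. Hence $3p<\beta_1\beta_2<4p$. The middle coefficient $2p+\beta_1\beta_2$ of $P_p$ is therefore prime to $p$, and the reduction is ordinary.

If $\beta_1=\beta_2=a$, then $a$ is an integer prime to $p$, and $4p-a^2\le4H\sqrt p$. By Theorem \ref{disc}, the number of such $p\le x$ is $\ll(H\sqrt x)^{5/6}$.

Suppose that $\beta_1\ne\beta_2$. Since $\lambda$ is defined over $\Q$, its Rosati involution exchanges $\pi$ with the endomorphism $p/\pi$. As $\varphi^*\theta=\lambda$, the endomorphism $(\pi+p/\pi)^\sharp$ of $X_p$ is symmetric. Its class $v\in\Lambda(X_p)$ satisfies
\[
0<q(v)=n^2(\beta_1-\beta_2)^2\le n^2H^2.
\]
Dividing $v$ by a suitable integer to make it primitive, we see that $X_p\in\cH_\Delta$ for some $\Delta\le n^2H^2$. By Proposition \ref{count}, the sum of $\log p$ over all these primes is $\ll H^5\log(2H)$. Each of them exceeds $16H^2$, so there are $O(H^5)$ of them. The last assertion follows because $a_p(A)$ is even when $\beta_1=\beta_2$.
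\end{proof}

\appendix
\section{Proof of Theorem \ref{disc} for elliptic curves}\label{appendix}

Let $E/\Q$ be a non-CM elliptic curve, and write $j(E)=u/v$ in lowest terms with $v\ge1$. Let $\mathcal Q(Y)$ be the set of primitive reduced positive definite forms $Q=(a,b,c)$ with $4ac-b^2\le Y$. For $Q\in\mathcal Q(Y)$, let $\tau_Q=(-b+\sqrt{b^2-4ac})/2a$ be the corresponding point of the upper half-plane. Following \cite{Elkies}, consider
\[
\xi=\prod_{Q\in\mathcal Q(Y)}\big(u-vj(\tau_Q)\big).
\]
For each discriminant, the numbers $j(\tau_Q)$ are the roots of a monic polynomial with integer coefficients. So $\xi$ is an integer, and it is nonzero because $E$ is non-CM.

If $p\in\cS_E(Y)$, the reduction of $E$ at $p$ is ordinary. Its endomorphism ring contains $\Z[\pi]$, and is therefore an imaginary quadratic order of discriminant at most $Y$ in absolute value. The canonical lift has the same endomorphism ring, so its $j$-invariant is $j(\tau_Q)$ for some $Q\in\mathcal Q(Y)$. This number is congruent to $j(E)$ modulo a prime above $p$. Hence $p\mid\xi$.

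It remains to bound $\xi$. A reduced form has $|b|\le a\le c$, so $3ac\le Y$. Thus $a\le\sqrt Y$, and for each $a$ there are at most $(2a+1)Y/3a\le Y$ forms. On the standard fundamental domain we have $\log(1+|j(\tau)|)\le2\pi\operatorname{Im}\tau+O(1)$, and $\operatorname{Im}\tau_Q\le\sqrt Y/2a$. Therefore
\[
\sum_{p\in\cS_E(Y)}\log p\le\log|\xi|\ll_E\sum_{a\le\sqrt Y}Y\left(1+\frac{\sqrt Y}{a}\right)\ll Y^{3/2}\log Y,
\]
as required. \qed

\end{document}
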